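# A short proof of the Gaussian approximation for the posterior of spectral projectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a centered sample of size $n$ in $\mathbb R^p$ with an Inverse Wishart prior on its covariance matrix. Silin and Spokoiny showed that the squared Frobenius distance between a posterior spectral projector and the sample projector is close in law to a Gaussian quadratic form. Their finite sample bound requires only that the sample covariance concentrates. We give a short proof of this theorem from textbook facts. The Bartlett decomposition places the statistic and its limit on one probability space, and a single anti-concentration estimate controls their difference. Neither contour integrals nor a Gaussian comparison theorem are needed. The resulting bound is somewhat smaller than the original one and holds under fewer assumptions.

## 1. Introduction

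Suppose that $\boldsymbol X^n=(X_1,\dots,X_n)$ consists of independent copies of a centered random vector $X\in\mathbb R^p$, and write
$$
\Sigma^*=\mathbb E\,XX^\top,\qquad \widehat\Sigma=\frac1n\sum_{j=1}^nX_jX_j^\top .
$$
Principal component analysis estimates a spectral projector $P^*$ of $\Sigma^*$ by the matching projector $\widehat P$ of $\widehat\Sigma$. A confidence set for $P^*$ requires the law of $n\|\widehat P-P^*\|_2^2$. For Gaussian data, [12] obtained a normal approximation of this law and [14] a bootstrap approximation. Both were later studied under moment conditions in [10].

Silin and Spokoiny [17] proposed to draw $\Sigma$ from an Inverse Wishart pseudo-posterior, compute its projector $P$, and use the quantiles of $n\|P-\widehat P\|_2^2$. Their main result, Theorem 2.1 of [17], bounds the Kolmogorov distance between this statistic and a Gaussian quadratic form. Other priors are treated in [16] by reduction to the Inverse Wishart case.

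The proof in [17], which is the only one we know, first linearizes the projector by the contour integral expansion of [11]. The linear term is not Gaussian, so it is conditioned on part of the Wishart sample. This produces a random covariance matrix, which is compared with its target through two estimates in nuclear norm. The proof ends with the comparison and anti-concentration theorems of [9]. These rest on a density bound for weighted chi-square sums, which was reproved in [4] by Fourier inversion and a case analysis, and extended in [5]. One could substitute the later results of [4] and [10] for two of these ingredients, but the conditioning and the Gaussian comparison would remain.

The present proof keeps the opening of [17]: conjugacy, an expansion of the inverse Wishart matrix, and linearization at $\widehat\Sigma$. It makes three simplifications.

- The Wishart matrix is written through its Bartlett factor [1]. The linear term is then *exactly* Gaussian, with independent coordinates. This removes the conditioning and the random covariance matrix.
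- All errors are collected in one pointwise inequality $|n\|P-\widehat P\|_2^2-Q|\le R$, where $Q$ has the target law. An exponential change of measure bounds $\mathbb P(|Q-x|\le R)$ and replaces both theorems of [9]. The density bound is proved without case analysis, by pairing the coordinates.
- The projector is linearized directly from two facts: it is idempotent, and it commutes with its matrix.

Section 2 states the theorem and checks that it contains the one in [17]. Section 3 gives the proofs. Appendix A records the classical facts that are used.

## 2. Problem and main results

### 2.1. Notations

The spectral and Frobenius norms of a matrix are $\|\cdot\|_\infty$ and $\|\cdot\|_2$, and $\|\cdot\|$ is the Euclidean norm of a vector. We put $[A,B]=AB-BA$, and write $A\preceq B$ if $B-A$ is positive semidefinite. The symbol $\lesssim$ and the letters $c,C$ involve positive constants that depend only on the constant $b_0$ of Section 2.3.

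For a finite family of weights $\gamma_i\ge0$, define
$$
\kappa(\gamma)=\Big(\sum_i\gamma_i^2\Big)^{1/4}\Big(\min_j\sum_{i\ne j}\gamma_i^2\Big)^{1/4}.
$$
This quantity is nondecreasing in each weight.

### 2.2. Setup and problem

Let $\sigma_1^*\ge\dots\ge\sigma_p^*>0$ and $\widehat\sigma_1\ge\dots\ge\widehat\sigma_p\ge0$ be the eigenvalues of $\Sigma^*$ and $\widehat\Sigma$. Fix a set $\mathcal I\subset\{1,\dots,p\}$ of size $m$, with $1\le m<p$, and put
$$
\mathcal K=\{(k,l):k\in\mathcal I,\ l\notin\mathcal I\},\qquad s=\|\Sigma^*\|_\infty,\qquad g=\min_{(k,l)\in\mathcal K}|\sigma_k^*-\sigma_l^*| .
$$
We assume $g>0$, and note that $g\le s$. The *projector* of a symmetric matrix is the orthogonal projector onto the span of its eigenvectors with indices in $\mathcal I$, the eigenvalues being listed in nonincreasing order. The projectors of $\Sigma^*$ and $\widehat\Sigma$ are $P^*$ and $\widehat P$.

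The target law is that of $\|\xi\|^2$, where $\xi\sim\mathcal N(0,\Gamma)$ and
$$
\Gamma=\operatorname{diag}(\gamma_{kl})_{(k,l)\in\mathcal K},\qquad \gamma_{kl}=\varphi(\sigma_k^*,\sigma_l^*),\qquad \varphi(x,y)=\frac{2xy}{(x-y)^2}.
$$
For these weights we abbreviate
$$
\kappa=\kappa(\gamma)=\|\Gamma\|_2^{1/2}\big(\|\Gamma\|_2^2-\|\Gamma\|_\infty^2\big)^{1/4}.
$$
If $\kappa=0$, the bounds below are read as $+\infty$.

The only assumption on the data is that the event
$$
\|\widehat\Sigma-\Sigma^*\|_\infty\le\widehat\delta_n\,s \tag{2.1}
$$
has probability at least $1-1/n$.

### 2.3. Pseudo-Bayesian framework and credible level sets

Take the Inverse Wishart prior $\mathcal{IW}_p(G,p+b-1)$, whose density is proportional to
$$
(\det\Sigma)^{-(2p+b)/2}\exp\{-\operatorname{Tr}(G\Sigma^{-1})/2\}.
$$
Here $G$ is positive definite, and $b$ is a real number with $0<b\le b_0p$ for a fixed constant $b_0$. Multiplying by the Gaussian likelihood, whether or not the data are Gaussian, gives the pseudo-posterior
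$$
\Pi(\,\cdot\mid\boldsymbol X^n)=\mathcal{IW}_p(G+n\widehat\Sigma,\ n+p+b-1).
$$
Under this law, $\Sigma^{-1}$ is Wishart with scale matrix $(G+n\widehat\Sigma)^{-1}$ and $n+p+b-1$ degrees of freedom. The proof also covers a semidefinite $G$ whenever $G+n\widehat\Sigma$ is invertible. Let $P$ be the projector of $\Sigma$, and set
$$
t=\sqrt{\frac{p+\log n}{n}} .
$$

**Theorem 2.1.** *Suppose that $\widehat\delta_n\le g/(4s)$. For every sample satisfying (2.1), and hence with probability at least $1-1/n$,*
$$
\sup_{x\in\mathbb R}\Big|\Pi\big(n\|P-\widehat P\|_2^2\le x\mid\boldsymbol X^n\big)-\mathbb P\big(\|\xi\|^2\le x\big)\Big|\ \lesssim\ \Delta:=\frac{\Delta_1+\Delta_2}{\kappa}+\frac1n,
$$
*where*
$$
\Delta_1=\Big\{(p+\log n)\frac{s^2}{g}+\|G\|_\infty\Big\}\frac{ms}{g^2}\,t,\qquad
\Delta_2=\frac{s\,\big(ms^2\wedge\operatorname{Tr}(\Sigma^{*2})\big)}{g^3}\,p\,\widehat\delta_n .
$$

**Remark 2.1.** This statement contains Theorem 2.1 of [17]. There, $\mathcal I$ indexes a block $\mathcal J$ of consecutive eigenspaces, and $m,g,\Gamma$ are called $m^*_{\mathcal J},g^*_{\mathcal J},\Gamma^*_{\mathcal J}$. It is assumed in addition that $\widehat\delta_n\le\operatorname{Tr}(\Sigma^*)/(ps)$. With $l^*=\max_{k,k'\in\mathcal I}|\sigma_k^*-\sigma_{k'}^*|$, the bound of [17] is $(\Diamond_1+\Diamond_2+\Diamond_3)/\kappa+1/n$, where
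$$
\begin{aligned}
\Diamond_1&\asymp\Big\{(p+\log n)\Big(\Big(1+\frac{l^*}{g}\Big)\frac{\sqrt m\,s}{g}+m\Big)s+m\|G\|_\infty\Big\}\frac{ms}{g^2}\,t,\\
\Diamond_2&\asymp\frac{s\,\big(ms^2\wedge\operatorname{Tr}(\Sigma^{*2})\big)}{g^3}\,p\Big(\widehat\delta_n+\frac pn\Big),\qquad
\Diamond_3\asymp\frac{m^{3/2}s\operatorname{Tr}(\Sigma^*)}{g^2}\sqrt{\frac{\log n}{n}} .
\end{aligned}
$$
Term by term, $\Delta_1\lesssim\Diamond_1$ and $\Delta_2\lesssim\Diamond_2$. Thus the term $\Diamond_3$, the width $l^*$, the second condition on $\widehat\delta_n$ and the restriction to consecutive eigenspaces can all be dropped.

### 2.4. Frequentist uncertainty quantification

Let $z_\alpha$ be the smallest $(1-\alpha)$-quantile of $n\|P-\widehat P\|_2^2$ under the pseudo-posterior. Let $\overline\Diamond$ be the Kolmogorov distance between the laws of $n\|\widehat P-P^*\|_2^2$ and $\|\xi\|^2$. Bounding $\overline\Diamond$ is a separate problem that does not involve the prior. We do not revisit it; see [10], [14] and Theorem 2.2 of [17]. As in [17], any such bound gives a coverage statement.

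**Corollary 2.2.** *Under the assumptions of Theorem 2.1,*
$$
\sup_{0<\alpha<1}\Big|\mathbb P\big(n\|\widehat P-P^*\|_2^2>z_\alpha\big)-\alpha\Big|\lesssim\Delta+\overline\Diamond .
$$

## 3. Main proofs

### 3.1. Proof of Theorem 2.1

Fix a sample satisfying (2.1). All probabilities in this subsection are conditional on it. Put $W=n\|P-\widehat P\|_2^2$ and assume $\kappa>0$. We work in an orthonormal basis in which $\widehat\Sigma=\operatorname{diag}(\widehat\sigma_1,\dots,\widehat\sigma_p)$. This conjugates $G$ but does not change its norm. By Weyl's inequality,
$$
|\widehat\sigma_j-\sigma_j^*|\le\widehat\delta_ns\le g/4\quad\text{for all }j,\qquad
|\widehat\sigma_k-\widehat\sigma_l|\ge g/2\quad\text{on }\mathcal K. \tag{3.1}
$$

Set $\varepsilon=st/g$ and $\beta=\|G\|_\infty/(nst)$. Then $t\le\varepsilon$, and
$$
\Delta_1=nm\varepsilon^2(\varepsilon+\beta),\qquad
\kappa\le\|\Gamma\|_2\le2\sqrt{m(p-m)}\,\frac{s^2}{g^2}\le\frac{ps^2}{g^2}\le n\varepsilon^2 .
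$$
Hence $\Delta_1/\kappa\ge m(\varepsilon+\beta)$. Since a Kolmogorov distance is at most one, we may assume that
$$
m(\varepsilon+\beta)\le c \tag{3.2}
$$
for a sufficiently small constant $c$.

**Step 1.** We begin with a deterministic linearization.

**Lemma 3.1.** *Let $A=\operatorname{diag}(a_1,\dots,a_p)$, where $a_1\ge\dots\ge a_p$ and $|a_k-a_l|\ge\rho>0$ on $\mathcal K$. For a $p\times p$ matrix $B$, put $L(B)=\big(B_{kl}/(a_k-a_l)\big)_{(k,l)\in\mathcal K}$. Then*
$$
\|L(B)\|_2\le\rho^{-1}\min\big(\|B\|_2,\ \sqrt m\,\|B\|_\infty\big). \tag{3.3}
$$
*Let $H$ be symmetric with $\eta:=\|H\|_\infty/\rho\le1/2$, and let $P_0$ and $P_0+D$ be the projectors of $A$ and $A+H$. Then*
$$
\big|\,\|D\|_2^2-2\|L(H)\|_2^2\,\big|\lesssim m\eta^3+m^2\eta^4 .
$$

A closely related inequality is Corollary 1 of [10], which uses a relative measure of $H$ and has $m^{3/2}$ in the first term. The first display below is the classical Davis–Kahan argument [8].

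*Proof.* The bound (3.3) follows from $\rho\|L(B)\|_2\le\|P_0B\|_2$.

Let $(a_k',v_k)$ be the ordered eigenpairs of $A+H$, with the $v_k$ orthonormal. For $(k,l)\in\mathcal K$ we have $(a_k'-a_l)(v_k)_l=(Hv_k)_l$, and $|a_k'-a_l|\ge\rho/2$ by Weyl's inequality. Therefore
$$
\|D\|_2^2=2\sum_{(k,l)\in\mathcal K}(v_k)_l^2\le\frac8{\rho^2}\sum_{k\in\mathcal I}\|Hv_k\|^2\le8m\eta^2 .
$$

Let $Y=(D_{kl})_{(k,l)\in\mathcal K}$ be the off-diagonal block of $D$. The identity $(P_0+D)^2=P_0+D$ can be written as $D^2=(I_p-P_0)D(I_p-P_0)-P_0DP_0$. So $D^2$ consists of the two diagonal blocks of $D$, up to sign, and
$$
0\le\|D\|_2^2-2\|Y\|_2^2=\|D^2\|_2^2\le64m^2\eta^4 .
$$

Next, $[A+H,P_0+D]=0$ and $[A,P_0]=0$ give $[A,D]=[P_0,H]+[D,H]$. On the entries in $\mathcal K$, this says $Y=L(H)+L([D,H])$. By (3.3),
$$
\|L(H)\|_2\le\sqrt m\,\eta,\qquad \|Y-L(H)\|_2\le2\eta\|D\|_2\le6\sqrt m\,\eta^2 .
$$
Hence $\big|\|Y\|_2^2-\|L(H)\|_2^2\big|\lesssim m\eta^3$, and the lemma follows. ∎

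**Step 2.** We now couple $W$ with the target law. Let $T$ be the Bartlett factor of Lemma A.1, and put
$$
S=\widehat\Sigma+\frac Gn,\qquad F=\frac{T}{\sqrt n}-I_p,\qquad E=F+F^\top,\qquad M=\frac{TT^\top}{n}=I_p+E+FF^\top .
$$
Then $\Sigma=S^{1/2}M^{-1}S^{1/2}$ has the pseudo-posterior law. The variables
$$
Z_{kl}:=\sqrt n\,E_{kl}=T_{\max(k,l),\,\min(k,l)},\qquad(k,l)\in\mathcal K,
$$
are distinct entries of $T$ below the diagonal. They are therefore independent and standard normal.

By Lemma A.1, $\|F\|_\infty\lesssim t$ on an event $\Upsilon$ of probability at least $1-1/n$. We work on $\Upsilon$. Write $\Sigma-\widehat\Sigma=H_0+H_1$, where
$$
\begin{aligned}
H_0&=-\widehat\Sigma^{1/2}E\,\widehat\Sigma^{1/2},\\
H_1&=\frac Gn+S^{1/2}(M^{-1}-I_p+E)S^{1/2}+\big(\widehat\Sigma^{1/2}E\,\widehat\Sigma^{1/2}-S^{1/2}ES^{1/2}\big).
\end{aligned}
$$
The first term of $H_1$ has spectral norm $st\beta$, so $\|S\|_\infty\le2s$ by (3.1) and (3.2). Since $t\le c$, the Neumann series gives $\|M^{-1}-I_p+E\|_\infty\lesssim t^2$, and the second term has norm $\lesssim st^2$. For the third term, note that
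$$
\widehat\Sigma\preceq S\preceq\big(\widehat\Sigma^{1/2}+\sqrt{st\beta}\,I_p\big)^2 .
$$
Monotonicity of the square root gives $\|S^{1/2}-\widehat\Sigma^{1/2}\|_\infty\le\sqrt{st\beta}$, so that term has norm $\lesssim st\sqrt{t\beta}\le st(t+\beta)$. Altogether,
$$
\|H_0\|_\infty\lesssim g\varepsilon,\qquad\|H_1\|_\infty\lesssim g\varepsilon(\varepsilon+\beta).
$$

Apply Lemma 3.1 with $A=\widehat\Sigma$, $\rho=g/2$ and $H=H_0+H_1$. By (3.2) we have $\eta\lesssim\varepsilon$ and $m\eta\le1/2$, so
$$
\big|W-2n\|L(H_0)+L(H_1)\|_2^2\big|\lesssim nm\varepsilon^3 .
$$
By (3.3), $\|L(H_0)\|_2\lesssim\sqrt m\,\varepsilon$ and $\|L(H_1)\|_2\lesssim\sqrt m\,\varepsilon(\varepsilon+\beta)$. Removing $L(H_1)$ therefore costs at most $Cnm\varepsilon^2(\varepsilon+\beta)=C\Delta_1$. As $\widehat\Sigma$ is diagonal, $2n\|L(H_0)\|_2^2=\sum_{\mathcal K}\widehat\gamma_{kl}Z_{kl}^2$ with $\widehat\gamma_{kl}=\varphi(\widehat\sigma_k,\widehat\sigma_l)$. Thus
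$$
\Big|W-\sum_{\mathcal K}\widehat\gamma_{kl}Z_{kl}^2\Big|\le C\Delta_1\qquad\text{on }\Upsilon. \tag{3.4}
$$

To compare the weights (cf. Lemma 4.4 of [17]), we use the mean value theorem. For $x,y\ge0$,
$$
|\partial_x\varphi|+|\partial_y\varphi|=\frac{2(x+y)^2}{|x-y|^3}.
$$
On the segment from $(\sigma_k^*,\sigma_l^*)$ to $(\widehat\sigma_k,\widehat\sigma_l)$, (3.1) gives $|x-y|\ge g/2$ and $x+y\le\frac32(\sigma_k^*+\sigma_l^*)$. Hence
$$
\sum_{\mathcal K}|\widehat\gamma_{kl}-\gamma_{kl}|\lesssim\frac{\widehat\delta_ns}{g^3}\sum_{\mathcal K}\big(\sigma_k^{*2}+\sigma_l^{*2}\big)\le2\Delta_2, \tag{3.5}
$$
because the last sum is at most $2mps^2$ and at most $p\operatorname{Tr}(\Sigma^{*2})$.

With $C$ as in (3.4), define on the whole probability space
$$
Q=\sum_{\mathcal K}\gamma_{kl}Z_{kl}^2,\qquad R=C\Delta_1+\sum_{\mathcal K}|\widehat\gamma_{kl}-\gamma_{kl}|\,Z_{kl}^2 .
$$
Then $Q$ has the law of $\|\xi\|^2$. By (3.4) and (3.5),
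$$
|W-Q|\le R\ \text{ on }\Upsilon,\qquad\mathbb ER\lesssim\Delta_1+\Delta_2 . \tag{3.6}
$$

**Step 3.** It remains to show that $Q$ is rarely within distance $R$ of a given point. Reducing a Kolmogorov bound to such a random window is a standard device; see [6, 7]. Part (i) of the next lemma is the centered case of Theorem 2.6 of [9], here with a different proof.

**Lemma 3.2.** *Let $Q=\sum_i\gamma_iZ_i^2$ be a finite sum, where the $Z_i$ are independent standard normal variables, $\gamma_i\ge0$ and $\kappa(\gamma)>0$.*

*(i) The density of $Q$ is at most $C/\kappa(\gamma)$.*

*(ii) If $R=a+\sum_id_iZ_i^2$ with constants $a>0$ and $d_i\ge0$, then*
$$
\sup_{x\in\mathbb R}\mathbb P(|Q-x|\le R)\lesssim\frac{\mathbb ER}{\kappa(\gamma)} .
$$

*Proof.* (i) Order the weights as $\gamma_1\ge\gamma_2\ge\cdots$, and append a zero if their number is odd. Put $\Lambda=(\sum_{i\ge2}\gamma_i^2)^{1/2}$. In polar coordinates,
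$$
(Z_{2j-1},Z_{2j})=\sqrt{2\zeta_j}\,(\cos\theta_j,\sin\theta_j),
$$
where the $\zeta_j$ are standard exponential, the $\theta_j$ are uniform on $[0,2\pi)$, and all are independent. Thus
$$
Q=2\sum_jw_j\zeta_j,\qquad w_j=\gamma_{2j-1}\cos^2\theta_j+\gamma_{2j}\sin^2\theta_j .
$$
Given the angles, $Q$ is a sum of independent exponential variables and has variance $4\|w\|^2$. By Lemma A.2, its conditional density is at most $C/\|w\|$. Moreover,
$$
\|w\|\ge\gamma_1\cos^2\theta_1,\qquad\|w\|^2\ge\sum_j\gamma_{2j}^2\ge\Lambda^2/2 .
$$
Averaging over the angles bounds the density of $Q$ by a constant times
$$
\mathbb E\,\frac1{\gamma_1\cos^2\theta_1+\Lambda}=\frac1{\sqrt{\Lambda(\gamma_1+\Lambda)}}\le\frac1{\kappa(\gamma)} .
$$

(ii) Let $\lambda=1/(4\,\mathbb ER)$, so that $\lambda d_i\le1/4$. Since $(1-2u)^{-1/2}\le e^{2u}$ for $0\le u\le1/4$,
$$
\mathbb Ee^{\lambda R}=e^{\lambda a}\prod_i(1-2\lambda d_i)^{-1/2}\le e^{2\lambda\mathbb ER}=\sqrt e .
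$$
Let $\widetilde{\mathbb P}$ have density $e^{\lambda R}/\mathbb Ee^{\lambda R}$ with respect to $\mathbb P$. Under $\widetilde{\mathbb P}$, the $Z_i$ are independent centered normal variables with variances $(1-2\lambda d_i)^{-1}\ge1$. So $Q$ is again a weighted chi-square sum, with weights no smaller than the $\gamma_i$. By (i) and the monotonicity of $\kappa(\cdot)$, its density under $\widetilde{\mathbb P}$ is still at most $C/\kappa(\gamma)$. Therefore
$$
\mathbb P(|Q-x|\le R)\le\mathbb E\,e^{\lambda R-\lambda|Q-x|}\le\sqrt e\;\widetilde{\mathbb E}\,e^{-\lambda|Q-x|}\lesssim\frac1{\kappa(\gamma)}\int_{\mathbb R}e^{-\lambda|y|}\,dy=\frac{8\,\mathbb ER}{\kappa(\gamma)} .\qquad∎
$$

If exactly one of the inequalities $W\le x$ and $Q\le x$ holds, then $|Q-x|\le|W-Q|$. By (3.6) and Lemma 3.2(ii), for every $x$,
$$
|\mathbb P(W\le x)-\mathbb P(Q\le x)|\le\mathbb P(|Q-x|\le R)+\mathbb P(\Upsilon^c)\lesssim\frac{\Delta_1+\Delta_2}{\kappa}+\frac1n .
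$$
This proves Theorem 2.1. ∎

### 3.2. Proof of Corollary 2.2

The distribution function $\Psi$ of $\|\xi\|^2$ is continuous, and strictly increasing on $[0,\infty)$. On the event (2.1), Theorem 2.1 applied at $z_\alpha$ and just below it gives $|\Psi(z_\alpha)-(1-\alpha)|\le C\Delta$.

The variable $U=\Psi(n\|\widehat P-P^*\|_2^2)$ is within Kolmogorov distance $\overline\Diamond$ of the uniform law on $[0,1]$. The event in the corollary is $\{U>\Psi(z_\alpha)\}$, so its probability lies between
$$
\mathbb P(U>1-\alpha+C\Delta)-\frac1n\qquad\text{and}\qquad\mathbb P(U>1-\alpha-C\Delta)+\frac1n .
$$
Both numbers are within $C\Delta+\overline\Diamond+1/n$ of $\alpha$. ∎

## Appendix A. Auxiliary results

Two matrix facts were used, both found in [2]. Weyl's inequality says that adding a symmetric matrix $H$ to a symmetric matrix moves each ordered eigenvalue by at most $\|H\|_\infty$. Monotonicity of the square root says that $0\preceq A\preceq B$ implies $A^{1/2}\preceq B^{1/2}$.

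The two probabilistic facts are also classical. We include their short proofs.

**Lemma A.1** (Bartlett decomposition). *Let $T$ be a lower triangular $p\times p$ matrix with independent entries. Suppose that $T_{kl}\sim\mathcal N(0,1)$ for $k>l$, that $T_{kk}>0$, and that $T_{kk}^2\sim\chi^2_{\nu_k}$ with $\nu_k=n+p+b-k$. Then $TT^\top$ is Wishart with scale matrix $I_p$ and $n+p+b-1$ degrees of freedom. With probability at least $1-1/n$,*
$$
\|T-\sqrt n\,I_p\|_\infty\lesssim\sqrt{p+\log n}.
$$

*Proof.* The Wishart density is proportional to $(\det\Omega)^{(n+b-2)/2}e^{-\operatorname{Tr}\Omega/2}$. The substitution $\Omega=TT^\top$ has Jacobian $2^p\prod_kT_{kk}^{p-k+1}$; see [13, Theorems 2.1.9 and 3.2.14]. It yields a density proportional to $\prod_kT_{kk}^{\nu_k-1}\,e^{-\|T\|_2^2/2}$, which proves the first claim for all real $b>0$.

Let $N$ be the part of $T$ strictly below the diagonal. For unit vectors $x,y$, the variable $x^\top Ny$ is centered normal with variance at most one. The unit sphere has a $1/4$-net of at most $9^p$ points, and $\|N\|_\infty\le2\max x^\top Ny$ over pairs of net points [18, Chapter 4]. Hence
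$$
\mathbb P(\|N\|_\infty>2u)\le81^pe^{-u^2/2}.
$$
By Chernoff's bound, the tail of $\chi^2_\nu$ beyond $\nu y^2$ (the upper tail if $y>1$, the lower tail if $0<y<1$) is at most $e^{-\nu(y^2-1-2\log y)/2}\le e^{-\nu(y-1)^2/2}$. Thus
$$
\mathbb P\big(|T_{kk}-\sqrt{\nu_k}|>u\big)\le2e^{-u^2/2}.
$$
Finally, $0\le\sqrt{\nu_k}-\sqrt n\le\sqrt{p+b}$. Taking $u^2=2\log\{n(81^p+2p)\}$, we obtain $\|T-\sqrt n\,I_p\|_\infty\le3u+\sqrt{p+b}$ with probability at least $1-1/n$. ∎

**Lemma A.2.** *If a finite sum of independent exponential variables has variance $v>0$, then its density $f$ is at most $C/\sqrt v$.*

*Proof.* Convolution preserves log-concavity [15], so $f$ is log-concave. The bound is standard for such densities; see, e.g., [3]. To check it, let $h=f(x_0)$ be the maximum of $f$. Since $f$ is monotone on each side of $x_0$ and has integral one, $f(x_0\pm e/h)\le h/e$. Log-concavity then gives $f(x)\le h\,e^{1-h|x-x_0|/e}$ for all $x$. Consequently $v\le\int(x-x_0)^2f(x)\,dx\lesssim h^{-2}$. ∎
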